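\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\cov}{cov}
\newcommand{\covt}{\cov_t}
\newcommand{\covm}{\cov_{\max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\title{A Short Entropy Proof of the Maximum Coverage Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An array over $v$ symbols covers a set of $t$ columns if all $v^t$ possible rows occur in those columns. Das and M\'esz\'aros proved that an array with $v^t$ rows and $k$ columns covers at most $\frac{k^t}{t!}\prod_{i=0}^{t-1}\frac{v^t-v^i}{v^t-1}$ such sets, and gave a matching construction when $v$ is a prime power.

We give a short and self-contained proof of their theorem. The upper bound follows from revealing a random covered set one column at a time, and needs only the chain rule for entropy and Jensen's inequality. It uses no Lagrangians, no Tur\'an-type theorem and no bound on the size of orthogonal arrays.
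\end{abstract}

\section{Introduction} \label{sec:intro}

A covering array tests every interaction between any $t$ out of $k$ factors. When there are too few rows to do this, one would still like to test as many sets of factors as possible. Das and M\'esz\'aros~\cite{DM17,DM18} studied this problem for the smallest number of rows at which it is non-trivial, and the purpose of this paper is to simplify the proof of their main theorem. We recall the theorem and its known proofs, and then explain what is different in ours.

\subsection{Background and previous results} \label{subsec:background}

Throughout, $S$ is a set of $v \ge 2$ symbols.

\begin{defi}[Coverage]
An array $A \in S^{N \times k}$ \emph{covers} a set of $t$ columns if the restrictions of its rows to these columns include every element of $S^t$. We write $\covt(A)$ for the number of covered $t$-sets, and $\covm(N;t,k,v)$ for the largest value of $\covt(A)$ over all $A \in S^{N \times k}$.
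\end{defi}

With fewer than $v^t$ rows, no $t$-set is covered. The following theorem describes what can be done with exactly $v^t$.

\begin{thm}[Das--M\'esz\'aros~\cite{DM17}, 2017] \label{thm:main}
Let $k \ge t \ge 2$ and $v \ge 2$ be integers, and put
\[ c_{t,v} = \prod_{i=0}^{t-1} \frac{v^t - v^i}{v^t - 1}. \]
\begin{itemize}
\item[(i)] We have $\covm(v^t;t,k,v) \le c_{t,v} \frac{k^t}{t!}$.
\item[(ii)] Equality holds in (i) when $v$ is a prime power and $k$ is a multiple of $\frac{v^t-1}{v-1}$.
\item[(iii)] Whenever $v$ is a prime power, $\covm(v^t;t,k,v) \ge c_{t,v} \binom{k}{t}$.
\end{itemize}
\end{thm}

Parts (ii) and (iii) come from a linear construction, and the difficulty lies in (i). The original proof bounds the Lagrangian of an auxiliary hypergraph by induction on $t$, passing to the rows on which one column is constant. The induction step rests on three further ingredients:
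\begin{itemize}
\item[(a)] the Plackett--Burman bound~\cite{PB46}, by which at most $K = \frac{v^t-1}{v-1}$ columns can be pairwise orthogonal;
\item[(b)] a symmetrisation argument, which reduces the problem to weightings of pairwise orthogonal columns;
\item[(c)] the maximisation of $\sum_{j=1}^K x_j(1-x_j)^{t-1}$ over the simplex.
\end{itemize}

Alon, Sivashankar and Zhu~\cite{ASZ25} later presented two concise proofs for $v=2$. One follows the original, and the other replaces (b) by Erd\H{o}s's degree majorisation theorem. Both retain (a) and (c). The constant $c_{t,v}$ also arises in a theorem of van der Pol, Walsh and Wigal~\cite{PWW25} on bases of matroids. Their proof is again an induction on Lagrangians, with a theorem of Kung in the role of (a) and Lagrange multipliers in the role of (c). A related bound on Lagrangians appears in the work of Zhang, Han and Zhang~\cite{ZHZ26} on quantum states.

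\subsection{Our proof} \label{subsec:results}

We prove Theorem~\ref{thm:main} in full. From the earlier proofs we keep the idea of restricting to rows on which some columns are constant, but we need none of (a), (b) and (c).

Our guide is the usual count of bases in a vector space. In the extremal linear array, once $i$ columns of a covered set have been chosen, there are exactly $k \frac{v^t-v^i}{v^t-1}$ choices for the next. In a general array there may be more. We show, however, that when the covered set is random, the \emph{entropy} of the next column, given the first $i$, is at most the logarithm of this same number. Adding these $t$ bounds gives (i), with one factor of $c_{t,v}$ coming from each column.

The idea of comparing successive conditional entropies of a randomly ordered edge is taken from the work of Chao and Yu on the Kruskal--Katona and Tur\'an theorems~\cite{CY24a,CY24b}. Our only lemma has the form of their entropic Tur\'an theorem, and for symmetric pairs it could be deduced from that theorem together with (a). We bypass both by sampling two rows. This last step is a weighted form of the second moment count of coincidences between rows that is familiar in design theory (see~\cite{Sti25,Xu03}).

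\subsection{Organisation and notation} \label{subsec:organisation}

Section~\ref{sec:upper} contains the proof of (i), and Section~\ref{sec:lower} the proofs of (ii) and (iii). Two by-products of the argument are recorded in Section~\ref{sec:conclusion}.

Columns are identified with their indices in $[k] = \{1, \dots, k\}$, and logarithms are binary. A random variable $X$ with finite range and distribution $p$ has entropy $H(X) = -\sum_x p(x) \log p(x)$. The conditional entropy $H(Y \mid X) = H(X,Y) - H(X)$ is the average, over the values $x$ of $X$, of the entropy of $Y$ given $X = x$. If $X$ takes $m$ values, then $H(X) \le \log m$, with equality exactly when $X$ is uniform.

\section{An entropic upper bound} \label{sec:upper}

We first prove an inequality for two random columns, and then apply it to consecutive columns of a random covered set.

\subsection{Random pairs of orthogonal columns} \label{subsec:pairs}

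Two columns of an array with $n$ rows are \emph{orthogonal} if every ordered pair of symbols occurs in them in exactly $n/v^2$ rows. Each of the two columns then contains every symbol $n/v$ times.

\begin{lemma} \label{lem:pair}
Let $B \in S^{n \times k}$, and let $X$ and $Y$ be identically distributed random columns of $B$ that are always orthogonal. Then
\[ H(Y \mid X) \le H(X) + \log \frac{n-v}{n-1}. \]
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$, and let $q$ be the probability that $X$ and $X'$ are orthogonal. Write $p(x)$ for the common distribution of $X$ and $Y$, and $p(x,y)$ for their joint distribution. Since $H(X) = H(Y)$ and the logarithm is concave,
\begin{equation} \label{eq:columns}
H(Y \mid X) - H(X) = \sum p(x,y) \log \frac{p(x)p(y)}{p(x,y)} \le \log \sum p(x)p(y) \le \log q,
\end{equation}
where the sums run over the pairs with $p(x,y) > 0$, all of which are orthogonal.

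To bound $q$, choose a uniformly random ordered pair $e$ of distinct rows, independently of $X$ and $X'$. Say that a column \emph{splits} $e$ if its entries in these two rows differ. Every possible value of $X$ contains each symbol $n/v$ times, and so splits $e$ with probability $\beta = \frac{n - n/v}{n-1}$. If $x$ and $x'$ are orthogonal columns, then $x'$ is equidistributed on each level set of $x$, so the probability that $x$ splits $e$ and $x'$ does not is $\beta/v$. Let $b(e)$ be the probability that $X$ splits a given pair $e$, so that $\mathbb{E}[b(e)] = \beta$. By the concavity of $b(1-b)$,
\begin{equation} \label{eq:rows}
q \cdot \frac{\beta}{v} \le \mathbb{P}(X \text{ splits } e \text{ and } X' \text{ does not}) = \mathbb{E}\big[ b(e)(1 - b(e)) \big] \le \beta(1-\beta).
\end{equation}
Hence $q \le v(1-\beta) = \frac{n-v}{n-1}$.
\end{proof}

\subsection{The upper bound} \label{subsec:upperproof}

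Let $A \in S^{v^t \times k}$ be an array with $\covt(A) > 0$, and let $(X_1, \dots, X_t)$ be a uniformly random ordering of a uniformly random covered $t$-set. Put $h_0 = H(X_1)$ and $h_i = H(X_{i+1} \mid X_1, \dots, X_i)$ for $1 \le i \le t-1$. The chain rule gives
\[ \log \big( t! \covt(A) \big) = H(X_1, \dots, X_t) = h_0 + h_1 + \dots + h_{t-1}, \]
and so Theorem~\ref{thm:main}(i) is the sum of the following inequalities.

\begin{prop} \label{prop:steps}
For $0 \le i \le t-1$, we have $h_i \le \log \left( k \, \frac{v^t - v^i}{v^t - 1} \right)$.
\end{prop}

\begin{proof}
Let $1 \le i \le t-1$, and condition on any possible outcome of $(X_1, \dots, X_{i-1})$. Fix a symbol, and let $B$ consist of the rows of $A$ that have this symbol in all of these $i-1$ columns (so $B = A$ when $i=1$).

As $A$ has only $v^t$ rows, each element of $S^t$ occurs exactly once in the columns $X_1, \dots, X_t$. Thus $B$ has $v^{t-i+1}$ rows, and its columns $X_i$ and $X_{i+1}$ are always orthogonal. They also have the same conditional distribution, since exchanging $X_i$ and $X_{i+1}$ preserves the distribution of $(X_1, \dots, X_t)$. Applying Lemma~\ref{lem:pair} to $B$, and averaging over the outcomes of $(X_1, \dots, X_{i-1})$, we obtain
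\[ h_i - h_{i-1} \le \log \frac{v^{t-i+1} - v}{v^{t-i+1} - 1} = \log \frac{v^t - v^i}{v^t - v^{i-1}}. \]
These bounds telescope, and the proposition follows because $h_0 \le \log k$.
\end{proof}

\section{A matching construction} \label{sec:lower}

For completeness, we now prove parts (ii) and (iii). The construction is that of Das and M\'esz\'aros~\cite{DM17}, who credit Alon with the random choice of columns in (iii).

Let $v$ be a prime power and $S = \mathbb{F}_v$. Given non-zero vectors $z_1, \dots, z_k \in \mathbb{F}_v^t$, form the array whose entry in row $y \in \mathbb{F}_v^t$ and column $j \in [k]$ is $y \cdot z_j$. A $t$-set $Q$ is covered exactly when the linear map $y \mapsto (y \cdot z_j)_{j \in Q}$ is onto, that is, when $(z_j)_{j \in Q}$ is a basis. Moreover, $t$ non-zero vectors chosen independently and uniformly form a basis with probability $c_{t,v}$, since $v^t - v^i$ of the $v^t - 1$ non-zero vectors lie outside any given $i$-dimensional subspace.

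If the $z_j$ are themselves chosen independently and uniformly, the expected number of covered $t$-sets is therefore $c_{t,v} \binom{k}{t}$. Some choice does at least this well, which proves (iii).

For (ii), place equally many of the $z_j$ on each of the $\frac{v^t-1}{v-1}$ lines through the origin. For a uniformly random $j \in [k]$, the line spanned by $z_j$ is then uniformly distributed, just like the line spanned by a uniformly random non-zero vector. Whether vectors form a basis depends only on the lines they span, so exactly $c_{t,v} k^t$ sequences $(j_1, \dots, j_t) \in [k]^t$ index a basis. These sequences are the orderings of the covered $t$-sets, and hence there are $c_{t,v} \frac{k^t}{t!}$ such sets. The proof of Theorem~\ref{thm:main} is complete.

\section{Concluding remarks} \label{sec:conclusion}

Our proof works directly with the given array and never modifies it. We end with two facts that can be read off from the argument, and with a limitation of the method.

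\paragraph{The case of equality}

Suppose that $A$ attains the bound in (i), where $v$ need not be a prime power. Then $X_1$ is uniform on $[k]$, and in the step $i=1$ equality holds throughout \eqref{eq:columns} and \eqref{eq:rows}, with $q = \frac{v^t-v}{v^t-1}$. By \eqref{eq:rows}, two columns that are not orthogonal split the same pairs, and so induce the same partition of the rows. By \eqref{eq:columns}, we have $p(x,y) = \frac{1}{qk^2}$ for every orthogonal pair, so each column is orthogonal to exactly $qk$ others. The columns thus fall into $\frac{v^t-1}{v-1}$ classes of size $(1-q)k$, with columns from different classes orthogonal. In particular, the divisibility condition in (ii) is necessary.

\paragraph{Arrays of higher index}

Suppose that an array has $N = \lambda v^t$ rows, and count the $t$-sets of columns in which every element of $S^t$ occurs exactly $\lambda$ times. The argument of Section~\ref{subsec:upperproof} still applies, with $B$ now having $N/v^{i-1}$ rows, and shows that there are at most
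\[ \frac{k^t}{t!} \prod_{i=0}^{t-1} \frac{N - v^i}{N - 1} \]
such sets. When $t=2$ and all pairs of columns are orthogonal, this rearranges to $k \le \frac{N-1}{v-1}$. The Plackett--Burman bound, which was an input to the earlier proofs, is therefore a consequence of this one.

\paragraph{Uneven coverage}

When $N > v^t$, two columns of a covered set need not be orthogonal, and Lemma~\ref{lem:pair} no longer applies. Our argument therefore does not answer the question of Das and M\'esz\'aros~\cite{DM17} of whether a single additional row can increase the maximum coverage. Conjectured asymptotic values for $v=2$, $t \ge 3$ and $2^t \le N < 2^{t+1}$ are given in~\cite{ASZ25}, and it would be interesting to know whether some substitute for Lemma~\ref{lem:pair} holds in this range.

\end{document}
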